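# Finding Matroid Bases with Few Rank Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many rank queries are needed to find a basis of a matroid on $n$ elements. The greedy algorithm uses $n$ queries, while a counting argument only shows that $\Omega(n/\log n)$ are necessary. We give a deterministic polynomial-time algorithm that uses $O(n/\log n)$ queries. More generally, let $k$ be the smaller of rank and corank, and let the elements carry weights with at most $d$ distinct values. Then finding a basis of maximum weight takes $\Theta\big(k\log(n/k)/\log(2+k/d)\big)$ rank queries, with or without randomization.

We also determine the randomized complexity of approximate matroid intersection. For every fixed $\varepsilon\in(0,1)$, a $(1-\varepsilon)$-approximation takes $\Theta(n/\log (2\mu))$ rank queries, where $\mu\le n/2$ is the size of an optimal solution. This improves the $O(n\log n)$ bound of Chakrabarty, Lee, Sidford, Singla, and Wong (FOCS 2019) and the recent $O(n\log\mu)$ bound of Huang and Kobayashi.

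## 1 Introduction

Algorithms for general matroids access their input through an oracle (see Section 1.1 for definitions). An independence oracle tells whether a given set is independent, and a rank oracle returns its rank. The first answer is a single bit, whereas the second can carry about $\log n$ bits. It is a basic question whether algorithms can make use of these additional bits.

To the best of our knowledge, this has been unresolved even for the simplest task, finding a basis. The greedy algorithm [Edm71] uses $n$ queries of either kind. For independence queries this is optimal. For rank queries, counting gives only $\Omega(n/\log n)$. If every element is a loop or a coloop, the task is the coin-weighing problem of Erdős and Rényi [ER63], and the counting bound is attained. Coin weighing, however, relies on a scale that adds weights, and a rank function is merely submodular.

We close this gap by showing that $O(n/\log n)$ rank queries suffice for every matroid. Building on this, we obtain tight bounds for bases of maximum weight and for approximate matroid intersection.

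### 1.1 Matroids and Rank Queries

All logarithms are binary. An *integer polymatroid* on a set $E$ of $n$ elements is a monotone submodular function $f:2^E\to\mathbb Z$ with $f(\emptyset)=0$. We write $f(S\mid P):=f(S\cup P)-f(P)$. This quantity does not increase when $P$ grows. A set $Z$ is *spanning* if $f(Z)=f(E)$. A query returns $f(S)$ for a set $S$ of our choice.

A *matroid* $M$ is given by an integer polymatroid $\operatorname{rk}$ with $\operatorname{rk}(S)\le |S|$ for all $S$. A set $S$ is *independent* if $\operatorname{rk}(S)=|S|$, and a *basis* is an independent spanning set. The *rank* of $M$ is $r=\operatorname{rk}(E)$, and its *corank* is $n-r$. A *loop* lies in no basis, and a *coloop* lies in all bases. The *closure* of $S$ is $\operatorname{cl}(S)=\{e:\operatorname{rk}(e\mid S)=0\}$. Sets of this form are called *flats*.

We use the restriction $M|P$ and three further standard constructions. The contraction $M/P$, the dual, and the truncation to rank $\rho$ have the rank functions
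$$\operatorname{rk}(S\mid P),\qquad |S|-r+\operatorname{rk}(E\setminus S),\qquad \min\{\rho,\operatorname{rk}(S)\}.$$
After one initial query, a query to any of them costs one query to $M$. The bases of the dual are the complements of the bases of $M$.

Weights $w:E\to\mathbb R$ are known to the algorithm. A basis $B$ has maximum weight if and only if $|B\cap S|=\operatorname{rk}(S)$ for every set of the form $S=\{e:w(e)\ge\theta\}$.

In *matroid intersection* we are given two matroids $M_1,M_2$ on $E$ and look for a large set that is independent in both. We denote the largest size of such a set by $\mu$.

### 1.2 Previous Results

For a matroid of rank $r\le n/2$, binary search finds a basis of maximum weight with $O(r\log(n/r))$ rank queries. For matroids consisting of loops and coloops, $\Theta(n/\log n)$ queries are necessary and sufficient in the worst case [ER63, Lin65, CM66]. In terms of the rank, the bound for this class is $\Theta(r\log(n/r)/\log (2r))$ [GK00, Bsh09]. We are not aware of an earlier $o(n)$ bound for general matroids.

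Eberle et al. [EHL+24] save rank queries when a good prediction of a basis is available. In their introduction they remark that without such a prediction, $n$ rank queries are needed in the worst case. Theorem 1 shows that this is not so for finding a basis. By Theorem 6, a linear lower bound does hold for the weighted problem.

For matroid intersection, Chakrabarty, Lee, Sidford, Singla, and Wong [CLS+19] compute a $(1-\varepsilon)$-approximation with $O(n\log n/\varepsilon)$ rank queries. Huang and Kobayashi [HK26] match this bound with a simpler algorithm. They also give an algorithm with $O(n\log\mu/\varepsilon^2)$ independence queries. The auction algorithm of Blikstad and Tu [BT25] uses $O(n^2/(\mu\varepsilon^2))$ independence queries. None of these bounds is sublinear.

### 1.3 Our Contribution

Our main result is that finding a basis of an arbitrary matroid is, up to a constant factor, no harder than coin weighing. This holds for every $n$ and every rank. The algorithm is deterministic, and it extends to finding small spanning sets of integer polymatroids (Theorem 1).

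The central step is an inexpensive way of ordering the ground set such that the rank function becomes exactly additive on almost all short stretches of the order. On these stretches, any coin-weighing algorithm can be used unchanged.

With weights, we are no longer free to choose the order, and the saving gradually disappears. For $k=\min\{r,n-r\}$ and $d$ distinct weights, the query complexity is $\Theta(k\log(n/k)/\log(2+k/d))$ (Theorem 6). For $r=n/2$, this moves from $\Theta(n/\log n)$ at $d=1$ to $\Theta(n)$ at $d=n$.

For matroid intersection and fixed $\varepsilon$, we show that the randomized complexity of a $(1-\varepsilon)$-approximation is $\Theta(n/\log(2\mu))$ (Theorem 8). Thus the problem becomes easier as the optimum grows. For $\mu=\Omega(n)$ we attain this bound deterministically.

### 1.4 Related Work

Karp, Upfal, and Wigderson [KUW88] compared independence and rank oracles in the parallel setting. Chakrabarty and Liao [CL24] used coin weighing to learn partition matroids from rank queries. They ask whether *exact* matroid intersection can be solved with $O(n)$ rank queries. We do not resolve that question.

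Several of our tools come from elsewhere.

- Treating blocks of candidates as coins and discarding the blocks of weight zero, phase after phase, is a technique from additive search problems. See Bshouty [Bsh09] and, for Mastermind, Doerr, Doerr, Spöhel, and Thomas [DDST16].
- The telescoping sums in Claim 5 and Lemma 10 are analogues, for rank functions, of the pinning or correlation rounding argument for entropy [Mon08, RT12].
- The auction in Section 4.2 is that of Blikstad and Tu [BT25]. Our contribution there is its implementation with fewer queries.
- Section 4.4 uses Clarkson's reweighting method [Cla95], which was applied to matchings by Assadi [Ass24] and to matroid intersection by Quanrud [Qua24]. As in [AKZ19], a large multiplier keeps the number of rounds constant.
- Communication complexity was used for lower bounds on matroid intersection by Harvey [Har10].

### 1.5 Organization of this paper

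Section 2 contains the algorithm for finding a basis. Section 3 gives matching upper and lower bounds for the weighted problem. Section 4 treats approximate matroid intersection.

## 2 The $O(n/\log n)$ Algorithm

We state our main result for integer polymatroids. This generality is needed in the proof even when the input is a matroid.

**Theorem 1.** *Let $f$ be an integer polymatroid on $n$ elements with $f(E)=r$, where $1\le r\le n$. A deterministic polynomial-time algorithm finds a spanning set of at most $r$ elements with*
$$O\left(\frac{r\log(4n/r)}{\log(2r)}\right)$$
*queries.*

In a matroid, a spanning set of at most $r$ elements is a basis. The bound is $O(n/\log n)$ for every $r$.

We rely on the following coin-weighing result. The bound on the number of weighings is due to Grebinski and Kucherov, and the polynomial-time algorithm is due to Bshouty.

**Theorem 2** ([GK00, Bsh09]). *There is a deterministic polynomial-time algorithm that, for $t\ge2$, determines any unknown vector $x\in\mathbb Z_{\ge0}^t$ with $\sum_i x_i\le t$ from $O(t/\log t)$ queries of the form $\sum_{i\in S}x_i$.*

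### 2.1 Main Ideas

Consider a matroid of rank $n/2$. We cut its ground set into pieces of size $t=n^{\Omega(1)}$ and process them in turn, always contracting the earlier pieces. If the current piece consists of loops and coloops, Theorem 2 finds its basis with $O(t/\log t)$ queries. In general this fails. For example, every piece could consist of parallel pairs.

We therefore need pieces whose elements hardly interact. To find them, we split the ground set into large groups and order the groups greedily, always taking next a group that adds the most rank. There are few groups, so this is cheap. The rank added by a group decreases along the order, and hence it is almost constant on most runs of $t$ consecutive groups. By the greedy rule, no group of such a run would have added much more had it come first in the run. So the groups of the run are almost mutually independent.

We now form each piece by taking one element from each group of a run. The small interaction between the groups bounds the *total* interaction within these pieces. Since ranks are integers, almost all pieces have no interaction at all.

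### 2.2 Precise Description of the Algorithm

The core of the algorithm handles the case in which the number of elements is comparable to $f(E)$.

**Lemma 3.** *Let $f$ be an integer polymatroid on $N\ge2$ elements with $f(E)\le N$. A spanning set of at most $f(E)$ elements can be found deterministically, in polynomial time, with $O(N/\log N)$ queries.*

Let $t:=\lceil N^{1/9}\rceil\ge 2$. We add dummy elements, which never affect the value of $f$, until there are exactly $t^9=O(N)$ elements. Dummy elements are removed from the output at the end.

#### 2.2.1 Groups, Batches, and Slices

Partition $E$ arbitrarily into $t^4$ *groups* of size $t^5$. We number them $G_1,\dots,G_{t^4}$ greedily. That is, with $P_i:=G_1\cup\dots\cup G_i$, the group $G_i$ maximizes $f(G\mid P_{i-1})$ among the groups $G$ not yet numbered.

The set $P_{t^3}$ is the *initial piece*. The remaining groups are divided into *batches*
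$$G_{i+1},\dots,G_{i+t},\qquad i=t^3,\ t^3+t,\ \dots,\ t^4-t.$$
Write $G_j=\{e_{j,1},\dots,e_{j,t^5}\}$. The $\ell$th *slice* of the batch above is $\{e_{i+1,\ell},\dots,e_{i+t,\ell}\}$.

The initial piece and the slices are called *pieces*. They partition $E$. The initial piece comes first, and the slices follow batch by batch, within each batch by increasing $\ell$. For a piece $Y$, let $P_Y$ be the union of all earlier pieces, and set
$$h_Y(S):=f(S\mid P_Y)\qquad(S\subseteq Y).$$

#### 2.2.2 Processing a Piece

A set $Z\subseteq Y$ is *good for $Y$* if $h_Y(Z)=h_Y(Y)$ and $|Z|\le h_Y(Y)$. This can be tested with $O(1)$ queries.

To *scan* $Y$, we query $h_Y$ on all prefixes of $Y$ in some order and keep the elements at which the value increases. This takes $O(|Y|)$ queries and yields a good set, as we verify below.

To *weigh* a slice $Y$, we run the algorithm of Theorem 2 and answer its query $S$ by $h_Y(S)$. These answers need not be consistent with any vector. We therefore stop the run if it exceeds its bound on queries or time. If it returns a vector, the result of the weighing is the support of that vector.

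**Algorithm 1** (finding a small spanning set).

1. Order the groups greedily and form the pieces.
2. Scan the initial piece $Y$ to obtain $Z_Y$.
3. For each slice $Y$:
   - If $h_Y(Y)\ge t$, let $Z_Y:=Y$.
   - Otherwise weigh $Y$. If this produces a good set, let $Z_Y$ be that set. If not, scan $Y$ to obtain $Z_Y$.
4. Return the union of all sets $Z_Y$.

### 2.3 Proof of Theorem 1

Correctness does not depend on how the pieces were chosen.

**Claim 4.** *For any ordered partition of $E$ into pieces $Y$ and any good sets $Z_Y$, the union of the $Z_Y$ is spanning and has at most $f(E)$ elements.*

*Proof.* The size is at most $\sum_Y h_Y(Y)=f(E)$. Suppose inductively that the union $Z$ of the sets chosen before $Y$ satisfies $f(Z)=f(P_Y)$. Then $f(P_Y\mid Z\cup Z_Y)\le f(P_Y\mid Z)=0$, and so
$$f(Z\cup Z_Y)=f(P_Y\cup Z_Y)=f(P_Y\cup Y).\qquad\square$$

Applying Claim 4 to $h_Y$, with single elements as pieces, shows that scanning yields a good set. If $h_Y(Y)\ge t=|Y|$, then $Y$ itself is good. Hence Algorithm 1 is correct.

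For the number of queries, define the *defect* of a slice by
$$D(Y):=\sum_{e\in Y}h_Y(e)-h_Y(Y).$$
This is a non-negative integer. If $D(Y)=0$, then for every $S\subseteq Y$ equality holds throughout
$$h_Y(Y)\le h_Y(S)+h_Y(Y\setminus S)\le\sum_{e\in S}h_Y(e)+\sum_{e\in Y\setminus S}h_Y(e).$$
Thus $h_Y(S)=\sum_{e\in S}h_Y(e)$, that is, $h_Y$ is additive.

**Claim 5.** *The defects of all slices sum to at most $t^7$.*

*Proof.* Let $a_i:=f(G_i\mid P_{i-1})$ and $a_{t^4+1}:=0$. By submodularity and the greedy rule,
$$a_{i+1}\le f(G_{i+1}\mid P_{i-1})\le a_i\qquad(i<t^4).$$
Since the $a_i$ sum to $f(E)\le t^9$, we get $a_{t^3+1}\le t^6$.

Fix a batch $G_{i+1},\dots,G_{i+t}$ with slices $Y_1,\dots,Y_{t^5}$, and let $G_j$ be one of its groups. The set $P_{Y_\ell}$ contains $P_i\cup\{e_{j,1},\dots,e_{j,\ell-1}\}$. Therefore
$$\sum_\ell h_{Y_\ell}(e_{j,\ell})\le\sum_\ell f\big(e_{j,\ell}\mid P_i\cup\{e_{j,1},\dots,e_{j,\ell-1}\}\big)=f(G_j\mid P_i)\le a_{i+1},$$
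where the last step is the greedy rule. On the other hand,
$$\sum_\ell h_{Y_\ell}(Y_\ell)=f(P_{i+t}\mid P_i)=a_{i+1}+\dots+a_{i+t}\ge t\,a_{i+t+1}.$$
We sum the first inequality over the $t$ groups and subtract the second. This gives
$$\sum_\ell D(Y_\ell)\le t\,(a_{i+1}-a_{i+t+1}).$$
Over all batches, the right-hand sides telescope to $t\,a_{t^3+1}\le t^7$. $\square$

*Proof of Lemma 3.* Ordering the groups takes at most $(t^4)^2=t^8$ queries. The initial piece has $t^8$ elements, so scanning it takes $O(t^8)$ queries.

If a slice has defect zero and $h_Y(Y)<t$, then weighing recovers the vector $(h_Y(e))_{e\in Y}$, whose support is good. So only slices of positive defect are scanned. By Claim 5 there are at most $t^7$ of these, and they cost $O(t^8)$ queries in total.

Apart from this, each of the at most $t^8$ slices costs $O(t/\log t)$ queries. The total is $O(t^9/\log t)=O(N/\log N)$. $\square$

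*Proof of Theorem 1.* We maintain a spanning set $U$, starting with $U=E$. While $|U|>4r$, we partition $U$ into $4r$ blocks $U_1,\dots,U_{4r}$, each of size at most $\lceil |U|/(4r)\rceil\le |U|/(2r)$. The function
$$g(J):=f\Big(\bigcup_{j\in J}U_j\Big)$$
is an integer polymatroid on $4r$ elements with total value $r$. By Lemma 3, we find at most $r$ blocks whose union is spanning, using $O(r/\log(2r))$ queries. We replace $U$ by this union, which has at most $|U|/2$ elements.

After at most $\log(n/r)$ such phases we have $|U|\le4r$. We then apply Lemma 3 to the elements of $U$, padded to $4r$ elements. $\square$

## 3 Bases of Maximum Weight

In this section we determine the query complexity of the weighted problem for all values of its three parameters.

**Theorem 6.** *Let $0<r<n$, let $k:=\min\{r,n-r\}$, and let $d\ge1$. For matroids of rank $r$ on $n$ elements and weights with at most $d$ distinct values, the worst-case number of rank queries needed to find a basis of maximum weight is*
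$$\Theta\left(\frac{k\log(n/k)}{\log(2+k/d)}\right).$$
*The upper bound is attained by a deterministic polynomial-time algorithm. The lower bound holds for randomized algorithms with success probability $2/3$.*

The hidden constants are absolute. The case $d=1$ is the problem of finding any basis.

### 3.1 Upper Bound

We prove the upper bound in a form that is convenient for Section 4.

**Lemma 7.** *Let $1\le k\le n$. Suppose that a matroid has at most $n$ elements, that its rank or its corank is at most $k$, and that the weights take at most $d$ values. Then a basis of maximum weight can be found deterministically, in polynomial time, with $O\big(k\log(4n/k)/\log(2+k/d)\big)$ queries.*

*Proof.* By passing to the dual and negating the weights if necessary, we may assume that the rank is at most $k$. Let $\psi(x):=x\log(4n/x)$. This function is increasing on $(0,n]$.

Suppose first that $d\ge k$. Sort the elements by decreasing weight and cut the list into at most $k$ intervals of length at most $\lceil n/k\rceil$. Query the rank of the prefix ending at each interval. Then use binary search within the intervals to locate the at most $k$ elements at which the prefix rank increases. These elements form the greedy basis. We used $O(\psi(k))$ queries, as required.

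Now let $a:=k/d>1$. Let $E_1,E_2,\dots$ be the weight classes in decreasing order. Let $N_j$ be the matroid on $E_j$ obtained by contracting the earlier classes and deleting the later ones. Any union of bases of the $N_j$, one for each $j$, is a basis of maximum weight.

The ranks $r_j$ of the $N_j$ are found with at most $d=k/a=O(\psi(k)/\log(2+a))$ queries. To each $N_j$ with $r_j\ge1$ we apply Theorem 1. For every non-empty set $J$ of such indices, the log-sum inequality gives
$$\sum_{j\in J}r_j\log\frac{4|E_j|}{r_j}\le\psi\Big(\sum_{j\in J}r_j\Big).\tag{1}$$

If $r_j\ge\sqrt a$, then $\log(2r_j)\ge\frac12\log(2+a)$. By (1), these classes together cost $O(\psi(k)/\log(2+a))$ queries.

The other classes have total rank at most $d\sqrt a=k/\sqrt a$. By (1), their cost is at most a constant times
$$\psi(k/\sqrt a)\le\psi(k)\,\frac{1+\log a}{\sqrt a}=O\left(\frac{\psi(k)}{\log(2+a)}\right).\qquad\square$$

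### 3.2 Lower Bound

We hide one coin-weighing instance in each weight class. In a direct sum, a single query could weigh coins from all classes at once. We avoid this by nesting the instances, so that their contributions are combined by a minimum.

*Proof of Theorem 6.* The upper bound follows from Lemma 7, since $k\le n/2$. For the lower bound we may assume $r=k$ by duality. Set
$$q:=\min\{d,k\},\qquad a:=\lfloor k/q\rfloor,\qquad m:=\Big\lfloor\frac{n-k+qa}{q}\Big\rfloor.$$
Then $k/2\le qa\le k$. From $n-k\ge k$ we get $m\ge2a$, and from $n-k\ge n/2$ we get $m\ge n/(4q)\ge na/(4k)$. Hence
$$\log(m/a)\ge\max\{1,\log(n/k)-2\}\ge\tfrac13\log(n/k).\tag{2}$$

We construct matroids of rank $qa$ on $qm$ elements. Adding $k-qa$ known coloops and a suitable number of known loops, all of weight $1$, then gives rank $k$ and $n$ elements.

Take disjoint sets $E_1,\dots,E_q$ of size $m$, and give the elements of $E_j$ the weight $q+1-j$. An instance is specified by subsets $H_j\subseteq E_j$ of size $a$. Define a chain of sets by
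$$F_j:=E_1\cup\dots\cup E_j\cup(E_{j+1}\setminus H_{j+1})\quad(0\le j<q),\qquad F_q:=E_1\cup\dots\cup E_q.$$
Call $I$ independent if $|I\cap F_j|\le ja$ for all $j$. Capacity constraints on a chain define a matroid. Its rank function is
$$\operatorname{rk}(S)=\min_{0\le j\le q}\big(ja+|S\setminus F_j|\big).\tag{3}$$

Indeed, every term in (3) is an upper bound. For equality, run the greedy algorithm on $S$ in the order $F_0,F_1\setminus F_0,\dots$, and let $j$ be the last stage in which it rejects an element, or $j=0$ if it rejects none. It selects exactly $ja$ elements of $F_j$ and all of $S\setminus F_j$.

The set $H:=H_1\cup\dots\cup H_q$ is a basis, and $\operatorname{rk}(E_1\cup\dots\cup E_j)=ja$ for all $j$. A basis of maximum weight therefore has $ja$ elements in $E_1\cup\dots\cup E_j$. These exhaust the capacity of $F_j$, so for $j<q$ the basis avoids $E_{j+1}\setminus H_{j+1}$. Thus $H$ is the only correct output. By (2), the number $\mathcal N=\binom ma^q$ of instances satisfies
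$$\log\mathcal N\ge qa\log(m/a)\ge\tfrac k6\log(n/k).$$

Now fix a query $S$. For $j<q$, the $j$th term of (3) equals
$$c_j+|S\cap H_{j+1}|,\qquad\text{where } c_j:=ja+|S\cap(E_{j+2}\cup\dots\cup E_q)|.$$
The last term is $c_q:=qa$. The numbers $c_j$ do not depend on the instance. With $c:=\min_j c_j$, the answer therefore lies in $\{c,\dots,c+a\}$.

So a deterministic algorithm with $Q$ queries has at most $(a+1)^Q$ different outputs on these instances. By averaging, a randomized algorithm with success probability $2/3$ must satisfy $(a+1)^Q\ge\frac23\mathcal N$. Since $\mathcal N\ge2$ and $a+1\le2+k/d$, the bound follows. $\square$

## 4 Approximate Matroid Intersection

We now turn to two matroids $M_1,M_2$ with rank functions $\operatorname{rk}_1,\operatorname{rk}_2$. We assume $\mu\ge1$. Our algorithms are not told the value of $\mu$.

**Theorem 8.** *Let $0<\varepsilon<1$, and consider the task of finding a common independent set of size at least $(1-\varepsilon)\mu$.*

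1. *A deterministic algorithm solves it with $O\Big(\dfrac n\varepsilon\cdot\dfrac{\log(2n/(\varepsilon\mu))}{\log(2+\varepsilon^2\mu)}\Big)$ rank queries.*
2. *For fixed $\varepsilon$, a randomized algorithm that is always correct solves it with an expected number of $O(n/\log(2\mu))$ rank queries.*
3. *For fixed $\varepsilon$ and every $\mu\le n/2$, each algorithm with success probability $2/3$ needs an expected number of $\Omega(n/\log(2\mu))$ rank queries on some instance with optimum $\mu$.*

For $\varepsilon\ge1/n$, the first bound is always $O(n\log n/\varepsilon)$. For fixed $\varepsilon$, it is $O(n)$ when $\mu=n^{\Omega(1)}$ and $O(n/\log n)$ when $\mu=\Omega(n)$. We do not know whether the second bound can be attained deterministically for all $\mu$.

We repeatedly use that a common independent set has at most $\operatorname{rk}_1(A)+\operatorname{rk}_2(C)$ elements in $A\cup C$.

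### 4.1 Lower Bound

In the unique disjointness problem, Alice and Bob hold subsets $S_1,S_2$ of an $N$-element set with $|S_1\cap S_2|\le1$. Deciding whether the sets intersect requires $\Omega(N)$ bits of communication, even with shared randomness and constant error [KS92, Raz92].

*Proof of Theorem 8, part 3.* Suppose that an algorithm uses at most $Q$ queries in expectation on every instance with optimum $\mu$. Let $N:=n-\mu+1$. The players add a set $W$ of $\mu-1$ new elements and define matroids by
$$\operatorname{rk}_i(S):=\min\{\mu,\ |S\cap(S_i\cup W)|\},\qquad i=1,2.$$
They relabel the $n$ elements by a shared random permutation and simulate the algorithm for at most $6Q$ queries. Each answer is known to one player and is sent with $\lceil\log(\mu+1)\rceil$ bits. They accept if the output has exactly one element outside $W$ and both players confirm that they hold it. Disjoint inputs are never accepted.

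Suppose that $S_1\cap S_2=\{e\}$. The common independent sets are then the subsets of $W\cup\{e\}$, so the optimum is $\mu$. By Markov's inequality, the simulation returns a correct output with probability at least $1/2$. Given the relabeled matroids, $e$ is uniformly distributed among the $\mu$ common elements. Hence the players accept with probability at least $(1-\varepsilon)/2$.

A constant number of repetitions solves unique disjointness. This gives $Q\log(2\mu)=\Omega(N)=\Omega(n)$. $\square$

### 4.2 A Deterministic Upper Bound

We implement the auction of Blikstad and Tu [BT25] with Lemma 7. Since we use a different stopping rule, we include the whole analysis.

**Lemma 9.** *Let $0<\varepsilon<1$ and $1\le\rho\le n$, and put $m:=\max\{\mu,\rho\}$. With*
$$O\left(\frac n\varepsilon\cdot\frac{\log(2n/(\varepsilon m))}{\log(2+\varepsilon^2m)}\right)$$
*queries, one can deterministically find a common independent set $I$ and sets $A,C$ with $A\cup C=E$ and*
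$$\operatorname{rk}_1(A)+\operatorname{rk}_2(C)\le|I|+\varepsilon\max\{|I|,\rho\}.$$

*Proof.* Let $L:=\lceil2/\varepsilon\rceil$. Each element has a label $\ell(e)\in\{0,\dots,2L\}$, initially $0$. Put $u(e):=\lfloor\ell(e)/2\rfloor$ and $v(e):=\lceil\ell(e)/2\rceil$. We maintain a basis $B_1$ of $M_1$ of minimum $u$-weight and a basis $B_2$ of $M_2$ of maximum $v$-weight. The initial bases cost $O(n/\log(2n))$ queries, which is within the claimed bound. Let
$$I:=B_1\cap B_2,\qquad X:=\{e\in B_1\setminus B_2:\ell(e)<2L\}.$$
If $|X|\le\frac\varepsilon2\max\{|I|,\rho\}$, we stop. Otherwise we raise all labels in $X$ by one, update the bases, and repeat.

**Updating the bases.** Raising the labels splits $X$ into a set $X_1$ on which $u$ grows and a set $X_2$ on which $v$ grows. View each old basis as the result of the greedy algorithm for a suitable order. Re-sort by the new weights, breaking ties by the old order.

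In $M_1$, an element outside $X_1$ gains no new predecessor. So some new optimal basis contains $B_1\setminus X_1$. We find one by applying Lemma 7 to $M_1/(B_1\setminus X_1)$, which has rank $|X_1|$.

In $M_2$, an element outside $X_2$ loses no predecessor. So some new optimal basis lies in $B_2\cup X_2$. We find one by applying Lemma 7 to $M_2|(B_2\cup X_2)$, which has corank $|X_2|$.

**Quality of the solution.** Let $B_1',B_2'$ be the new bases, and let $e\in B_2'\setminus B_1'$. Since $X_2\subseteq B_1\setminus X_1\subseteq B_1'$, we have $e\notin X_2$, and so $e\in B_2$. Then $e\notin X_1$, and $e\notin B_1'$ implies $e\notin B_1$. Thus $B_2\setminus B_1$ never gains an element. In particular, all its elements have label $0$.

For $1\le i\le L$, let
$$A_i:=\{e:u(e)\le i-1\}=\{e:\ell(e)\le2i-1\},\qquad C_i:=\{e:v(e)\ge i\}=\{e:\ell(e)\ge2i-1\}.$$
These two sets cover $E$. By the optimality of the bases,
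$$\operatorname{rk}_1(A_i)=|B_1\cap A_i|\le|I\cap A_i|+|X|,\qquad \operatorname{rk}_2(C_i)=|B_2\cap C_i|=|I\cap C_i|.$$
The sets $A_i\cap C_i$ are pairwise disjoint. Hence, in every round, some $i$ satisfies
$$\mu\le\operatorname{rk}_1(A_i)+\operatorname{rk}_2(C_i)\le(1+\varepsilon/2)|I|+|X|.\tag{4}$$
When we stop, we return $I$ and this pair of sets.

**Number of queries.** If we do not stop, then $|X|>\varepsilon\rho/2$ and $|I|<2|X|/\varepsilon$. By (4), also $\mu\le4|X|/\varepsilon$. Thus $|X|\ge\varepsilon m/4$. We use Lemma 7 with $k=|X|$ and $d=L+1\le4/\varepsilon$. The round costs
$$O\left(|X|\cdot\frac{\log(16n/(\varepsilon m))}{\log(2+\varepsilon^2m/16)}\right)$$
queries. Each round raises the sum of the labels by $|X|$, so the sizes $|X|$ add up to at most $2Ln=O(n/\varepsilon)$. $\square$

*Proof of Theorem 8, part 1.* Lemma 9 with $\rho=1$ gives $\mu\le|I|+\varepsilon\max\{|I|,1\}$. Since $\mu\ge1>\varepsilon$, the set $I$ is non-empty. Hence $|I|\ge\mu/(1+\varepsilon)$. $\square$

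### 4.3 Computing Closures

When $\mu$ is much smaller than $n$, we will run the auction on a sample and then determine which elements are spanned by the sets $A$ and $C$. Computing the closure of a prescribed set can require $\Omega(n)$ queries, as the empty set in a matroid of rank one shows. It becomes cheaper if we may first add a few random elements.

**Lemma 10.** *Let $M$ be a matroid on $n$ elements, let $A\subseteq E$, and let $t\ge1$ be an integer with $t^2\le n$. With an expected number of $O(n/\log(2t))$ queries, one can find a flat $F\supseteq A$ with $\operatorname{rk}(F)\le\operatorname{rk}(A)+t^3-1$.*

*Proof.* For $t=1$ we test every element. Let $t\ge2$, and add loops so that $t$ divides $n$. Choose $J$ uniformly from $\{0,\dots,t^3-1\}$. Let $z_1,z_2,\dots$ be independent uniform elements of $E$, and put $Z_j:=A\cup\{z_1,\dots,z_j\}$. We compute $F:=\operatorname{cl}(Z_J)$, which satisfies the rank bound.

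Let $h(S):=\operatorname{rk}(S\mid Z_J)$. Independently of $Z_J$, partition $E$ uniformly at random into blocks of size $t$. We weigh each block $Y$ with respect to $h$, as in Section 2.2.2. We accept the resulting set $Y'$ if $h(Y')=|Y'|$ and $h(Y\setminus Y')=0$. In that case $Y\cap F=Y\setminus Y'$. Otherwise we test the elements of $Y$ one by one.

The weighing succeeds whenever the defect $\sum_{e\in Y}h(e)-h(Y)$ is zero. It therefore suffices to show that the expected defect of a block is at most $1/t$.

Let $p_j:=\mathbb E[\operatorname{rk}(z_{j+1}\mid Z_j)]\in[0,1]$, and consider the non-negative random variable
$$D:=\sum_{i=1}^t h(z_{J+i})-h(\{z_{J+1},\dots,z_{J+t}\}).$$
Adding the elements one at a time, we obtain
$$\mathbb E[D]=\frac1{t^3}\sum_{i=0}^{t-1}\ \sum_{j=0}^{t^3-1}(p_j-p_{j+i})\le\frac1{t^3}\sum_{i=0}^{t-1}i\le\frac1{2t}.$$
The elements $z_{J+1},\dots,z_{J+t}$ are distinct with probability at least $1-t^2/(2n)\ge1/2$. Conditional on this, they form a uniform $t$-subset that is independent of $Z_J$, and the distribution of $Z_J$ is unchanged. So the expected defect of a block is at most $2\,\mathbb E[D]\le1/t$. $\square$

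### 4.4 The Optimal Randomized Algorithm

We first allow an additive error that is governed by a given parameter $\rho$.

**Lemma 11.** *Fix $0<\delta\le1/4$. Given an integer $\rho\ge1$, one can find a common independent set of size at least $\min\{\mu,\rho\}-\delta\rho$ with an expected number of $O((n+\rho)/\log(2\rho))$ queries.*

*Proof.* Constants in this proof may depend on $\delta$. Add loops so that $n\ge\rho$, and truncate both matroids to rank $\rho$. The optimum is now $\mu':=\min\{\mu,\rho\}$. Let $x:=n/\rho$, and let $K$ be a sufficiently large constant. If $x\le K$, then Lemma 9 with $\varepsilon=\delta$ proves the claim. So assume $x>K$, and set
$$s:=\lceil\rho\sqrt x\rceil,\qquad\beta:=x^{1/4},\qquad T:=\lceil16/\delta\rceil,\qquad t:=\max\{1,\lfloor(\delta\rho/8)^{1/3}\rfloor\}.$$

Each element has a weight $w(e)$, initially $1$. We repeat the following round until $T$ rounds have been successful, and we return the largest set $I$ found.

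1. Draw $s$ elements independently, with probabilities proportional to $w$.
2. Apply Lemma 9, with $\varepsilon=\delta/4$ and parameter $\rho$, to the sampled elements (padded with loops to $s$ elements). This gives $I$, $A$, and $C$.
3. Use Lemma 10 to extend $A$ to a flat $F_1$ of $M_1$ and $C$ to a flat $F_2$ of $M_2$. Let $V:=E\setminus(F_1\cup F_2)$.
4. The round is *successful* if $w(V)\le w(E)/\beta$. In that case multiply the weights of the elements of $V$ by $\beta$.

**Number of queries.** Step 2 costs $O(\rho\sqrt x\log(2x)/\log(2\rho))=O(n/\log(2\rho))$ queries. Step 3 obeys the same bound in expectation, since $\log(2t)=\Omega(\log(2\rho))$.

Every flat is the closure of a set of at most $\rho$ elements, so each matroid has at most $(\mathrm ex)^\rho$ flats. Consider a fixed pair of flats that leaves more than a $1/\beta$ fraction of the weight uncovered. It covers the whole sample with probability at most $\exp(-s/\beta)\le\exp(-\rho x^{1/4})$. As $F_1\cup F_2$ covers the sample, a round fails with probability at most
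$$(\mathrm ex)^{2\rho}\exp(-\rho x^{1/4})\le1/2$$
for large $K$. The expected number of rounds is thus at most $2T$.

**Correctness.** In every round, Lemmas 9 and 10 give
$$\operatorname{rk}_1(F_1)+\operatorname{rk}_2(F_2)\le|I|+\delta\rho/4+2(t^3-1)\le|I|+\delta\rho/2.$$
Suppose that all rounds have $|I|<\mu'-\delta\rho$. Then $\delta\rho<\mu'\le\rho$. Let $I^*$ be an optimal solution. In every round, $V$ contains more than $\delta\rho/2$ elements of $I^*$. By convexity, the final weights satisfy
$$w(I^*)\ge\mu'\beta^{T\delta\rho/(2\mu')}\ge\delta\rho\,\beta^{T\delta/2}\ge\delta\rho x^2.$$
A successful round at most doubles $w(E)$, so $w(E)\le2^T\rho x$. Hence $x\le2^T/\delta$, which is a contradiction for large $K$. $\square$

It remains to find a value of $\rho$ that is close to $\mu$. Trying $\rho=1,2,4,\dots$ on the whole ground set would be too expensive, since small values of $\rho$ save few queries. We try the small values on small random subsets instead.

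*Proof of Theorem 8, part 2.* Let $\delta:=\varepsilon/4$ and $J:=\lceil\log n\rceil$. Order $E$ uniformly at random. For $0\le j\le J$, let $U_j$ consist of the first $\lceil n/2^j\rceil\le 2n/2^j$ elements, and let $U_{J+1}:=\emptyset$. Let $\mu_j$ be the optimum of the instance restricted to $U_j$.

We start with $\rho=1$ and run stages $j=J,J-1,\dots,0$, carrying $\rho$ over from one stage to the next. In stage $j$ we apply Lemma 11 to $U_j$. If the resulting set $I$ has at least $\rho/2$ elements, we double $\rho$ and repeat. Otherwise the stage ends.

Throughout stage $j$ we have $\rho\le\max\{1,4\mu_j\}$, and hence $\rho\le4\mu$ and $\rho\le4|U_j|$. At the end of the stage,
$$\min\{\mu_j,\rho\}\le|I|+\delta\rho<\rho.$$
So $\rho\ge\mu_j+1$ and $|I|\ge\mu_j-\delta\rho$. For $j=0$, this gives $|I|\ge(1-\varepsilon)\mu$.

To bound the cost of stage $j$, fix an optimal solution $I^*$. Let $X:=|I^*\cap U_{j+1}|$ and $y:=(\mu+1)/(X+1)\ge1$. The stage starts with $\rho\ge X+1$, so it makes at most $3+\log y$ calls to Lemma 11. In each of them,
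$$\log(2\mu)\le\log(2(X+1))+\log y\le(1+\log y)\log(2\rho).$$
Given the random order, the expected cost of the stage is therefore
$$O\left(\frac{|U_j|\,(3+\log y)(1+\log y)}{\log(2\mu)}\right)=O\left(\frac{n\,2^{-j}\sqrt y}{\log(2\mu)}\right).$$

With $s:=|U_{j+1}|$, Vandermonde's identity yields
$$\mathbb E[y]=\binom ns^{-1}\sum_{i\ge0}\binom{\mu+1}{i+1}\binom{n-\mu}{s-i}\le\binom ns^{-1}\binom{n+1}{s+1}=\frac{n+1}{s+1}\le2^{j+1}.$$
Hence $\mathbb E[\sqrt y]\le2^{(j+1)/2}$, and stage $j$ costs $O(2^{-j/2}\,n/\log(2\mu))$ queries in expectation. Summing over $j$ completes the proof. $\square$
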